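\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}

\title{Free convolution of type $B$: Sobolev spaces, positivity and differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the homogeneous Sobolev spaces which are stable under free
additive convolution of type $B$. Derivatives of real order $s>0$ of
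$L^p$ functions, of finite measures, or of finite positive measures form a
stable class if and only if $s\ge1$. In this range the convolution acts by
doubly stochastic kernels, which we express through free compressions.
It follows that free convolution of type $A$ contracts the corresponding
norms and preserves the corresponding stochastic orders, with no moment
assumptions, and that for $p<\infty$ it is differentiable in norm at every
pair of probability measures, with the type $B$ convolution as derivative.
We also find the range of stability and the best constants for
multiplicative convolution on the half-line and on the circle.
\end{abstract}

\bigskip

Free independence of type $B$ was introduced by Biane, Goodman and Nica
\cite{BGN}. Belinschi and Shlyakhtenko \cite{BS} gave it an analytic
meaning. A law of type $B$ is a pair $(\mu,\nu)$, where $\mu$ is a
probability measure and $\nu$ is thought of as a first order deformation of
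$\mu$. The convolution $(\mu_3,\nu_3)=(\mu_1,\nu_1)\boxplus_B(\mu_2,\nu_2)$
is given by
\begin{equation}\label{BSformula}
\mu_3=\mu_1\boxplus\mu_2,\qquad
g_{\nu_3}(z)=g_{\nu_1}(\omega_1(z))\,\omega_1'(z)+g_{\nu_2}(\omega_2(z))\,\omega_2'(z),
\end{equation}
where $g_\nu$ is the Cauchy transform of $\nu$ and $\omega_1,\omega_2$ are
the subordination functions of $\mu_1\boxplus\mu_2$. For later
developments, including applications to finite rank perturbations of random
matrices, see \cite{FN,Sh,CDG,FH}.

Formula \eqref{BSformula} does not say how singular $\nu_3$ can be. It is
proved in \cite[Theorem 24 and Corollary 25]{BS} that first derivatives of
finite measures form a stable class, as do first derivatives of finite
positive measures; the latter class encodes conditionally free convolution.
In \cite[Theorem 26]{BS}, $\nu_3$ is identified with a derivative of
$\boxplus$ at the level of Cauchy transforms. For multiplicative convolution
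the choice of stable classes is left open there.

This paper treats the whole scale of homogeneous Sobolev spaces. Let $D^s$
be a derivative of real order $s>0$, and let $X$ be either $L^p(\R)$,
$1\le p\le\infty$, or the space of finite measures. Our main result
(Theorem \ref{main}) is that $D^sX$ is stable under $\boxplus_B$ if and only
if $s\ge1$, and that in this case
$$
\|\nu_3\|_{s,X}\le\|\nu_1\|_{s,X}+\|\nu_2\|_{s,X},\qquad
\|\mu'\boxplus\lambda-\mu\boxplus\lambda\|_{s,X}\le\|\mu'-\mu\|_{s,X}
$$
for arbitrary probability measures $\mu_1,\mu_2,\mu,\mu',\lambda$. The same
threshold governs positivity: free convolution preserves the stochastic
order of degree $s$ if and only if $s\ge1$. Below the threshold a single
compactly supported $\lambda$ destroys the regularity of every $\nu\ne0$.
In particular, pairs of measures are not stable under $\boxplus_B$. For
$s\ge1$ and $p<\infty$ we then show that $\boxplus_B$ is the derivative of
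$\boxplus$ in the norm of $D^sL^p$, at every pair of probability measures
(Theorem \ref{diff}). This includes the endpoint $s=p=1$, the case of the
Wasserstein distance $W_1$. Finally, the threshold for $\boxtimes_B$ is
again $s=1$, both on the half-line and on the circle (Theorems
\ref{halfline} and \ref{circle}).

The source of positivity is the identity
\begin{equation}\label{intro}
G_\rho(z)^s=s(s-1)\int_0^1q(1-q)^{s-2}\int_\R\frac{d[\rho]_q(x)}{(z-x)^s}\,dq,
\qquad s>1,
\end{equation}
in which $[\rho]_q$ is the compression of $\rho$ by a free projection of
trace $q$. On the circle its place is taken by a Wiener--Hopf factorization.

The closest earlier work is that of Soong. Answering a question of
Hein\"avaara \cite{Hei2}, Soong proved in \cite{So1} that $\boxplus$
preserves the $k$-convex order for integers $k\ge2$, provided that the
convolving measure has a finite absolute moment of order $\max\{2,k-1\}$. The
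analogue for $\boxtimes$ with a measure on the half-line is in \cite{So2}.
Those papers integrate the derivative formula of \cite{BS} along a segment,
as we also do, and construct a positive kernel from $k$ independent samples
by the Hermite--Genocchi formula. For integer $s$ our kernels coincide with
Soong's, and \cite{So2} also bounds the image of Lebesgue measure under
them. That construction requires $s$ to be an integer. For $s=1$,
monotonicity and contraction in the Kolmogorov distance are due to Bercovici
and Voiculescu \cite{BV}, and contraction in $W_1$ follows from \cite{BiV}.

The threshold $s=1$ also has a precedent in function theory. Brannan, Clunie
and Kirwan \cite{BCK} showed that for $s\ge1$ a function subordinate to
$(1-w)^{-s}$ in the disc is an average of rotations of $(1-w)^{-s}$.
Hibschweiler and MacGregor \cite{HM} proved that Cauchy transforms of order
$s$ of measures on the circle are stable under composition precisely when
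$s\ge1$. Identity \eqref{intro} is a half-plane form of the first result in
which the averaging measure is identified. This identification is what gives
the invariance of Lebesgue measure, and so the constant $1$ for all $p$.

Section 1 fixes the notation and collects the tools. In Section 2 we prove
\eqref{intro} and construct the kernels. Section 3 contains the main theorem
and its consequences, Section 4 the differentiability theorem, and Section 5
the multiplicative results.

\section{Notations and preliminary results}

\subsection{Subordination}
Let $\M$ be the set of Borel probability measures on $\R$, with the weak
topology, and let $\Cp$ be the upper half-plane. For $\mu\in\M$ put
$G_\mu(z)=\int(z-x)^{-1}d\mu(x)$, $F_\mu=1/G_\mu$ and
$h_\mu(z)=F_\mu(z)-z$. Let $\F$ be the set of analytic maps
$\omega\colon\Cp\to\Cp$ with $\omega(iy)/iy\to1$ as $y\to+\infty$, with the
topology of locally uniform (equivalently, pointwise) convergence. The map
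$\mu\mapsto F_\mu$ is a homeomorphism of $\M$ onto $\F$. The function
$h_\mu$ maps $\Cp$ into $\Cp$, unless $\mu$ is a point mass, in which case it
is a real constant; see \cite{BV}. Thus $\Im\omega(z)\ge\Im z$ for
$\omega\in\F$. All powers are principal branches.

For $\rho\in\M$ and $0<q\le1$, let $[\rho]_q$ be the image of the convolution
power $\rho^{\boxplus1/q}$ under $x\mapsto qx$. If $\rho$ has compact support
and free cumulants $\kappa_n$, then $[\rho]_q$ is the law of a free
compression \cite{NS}. It is supported in the convex hull of the support of
$\rho$, and its free cumulants are $q^{n-1}\kappa_n$. The first part of the
next theorem is from \cite{Voi,Biane,BB2}; the second is a rescaled form of
the subordination theorem of \cite{BB1}.

\begin{theorem}\label{subord}
{\rm(1)} For $\mu_1,\mu_2\in\M$ there are $\omega_1,\omega_2\in\F$ such that
$$F_{\mu_1\boxplus\mu_2}(z)=F_{\mu_1}(\omega_1(z))=F_{\mu_2}(\omega_2(z))
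=\omega_1(z)+\omega_2(z)-z.$$
{\rm(2)} For $\rho\in\M$ and $0<q\le1$ there is a function $Z$ with
$qZ\in\F$ such that
$$Z(z)=z+(1-q)F_\rho(Z(z)),\qquad qG_{[\rho]_q}(z)=G_\rho(Z(z)).$$
\end{theorem}

An analytic map $\varphi\colon\Cp\to\Cp$ other than the identity has a
Denjoy--Wolff point in the closure of $\Cp$ in the Riemann sphere. If
$\varphi$ has a fixed point in $\Cp$, that fixed point is unique and is the
Denjoy--Wolff point. We use the following result of Heins \cite{Heins}; see
\cite[Theorem 1.1]{BBH}.

\begin{theorem}\label{heins}
Let $\varphi_n,\varphi$ be analytic self-maps of $\Cp$, none of them the
identity. If $\varphi_n\to\varphi$ pointwise, then the Denjoy--Wolff points
of $\varphi_n$ converge to that of $\varphi$.
\end{theorem}

In Theorem \ref{subord}, $\omega_1(z)$ is a fixed point of
\begin{equation}\label{phi}
\varphi_z(w)=z+h_{\mu_2}(z+h_{\mu_1}(w)),
\end{equation}
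and $Z(z)$ is a fixed point of $w\mapsto z+(1-q)F_\rho(w)$. Both maps have
range in $\{\Im w\ge\Im z\}$, so neither is an automorphism of $\Cp$. Hence
these fixed points are unique. By Theorem \ref{heins}, $\omega_1,\omega_2$
depend continuously on $(\mu_1,\mu_2)$, and $[\rho]_q$ depends continuously
on $(q,\rho)$.

The next lemma is the integrated form of \cite[Theorem 26]{BS} used in
\cite{So1}. We include a proof.

\begin{lemma}\label{segment}
Let $\mu,\mu',\lambda\in\M$, put $\mu^u=(1-u)\mu+u\mu'$, and let $\omega^u$
be the first subordination function of the pair $(\mu^u,\lambda)$. Then
$$G_{\mu'\boxplus\lambda}(z)-G_{\mu\boxplus\lambda}(z)
=\int_0^1(G_{\mu'}-G_\mu)(\omega^u(z))\,(\omega^u)'(z)\,du.$$
\end{lemma}

\begin{proof}
Write $h_1=h_{\mu^u}$, $h_2=h_\lambda$, and let $\omega_1,\omega_2$ be the
two subordination functions. By the Schwarz lemma
$|\varphi_z'(\omega_1(z))|<1$, so
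$\Delta=1-h_1'(\omega_1)h_2'(\omega_2)\ne0$. By the implicit function
theorem $\omega_1,\omega_2$ are smooth in $(u,z)$. Differentiating
$\omega_1=z+h_2(\omega_2)$ and $\omega_2=z+h_1(\omega_1)$ gives
$$\omega_1'=\frac{1+h_2'(\omega_2)}{\Delta},\qquad
\partial_u(\omega_1+\omega_2)=(\partial_uh_1)(\omega_1)\,\frac{1+h_2'(\omega_2)}{\Delta}.$$
Thus $\partial_uF_{\mu^u\boxplus\lambda}=(\partial_uF_{\mu^u})(\omega_1)\,\omega_1'$.
Divide by $-F_{\mu^u\boxplus\lambda}^2=-F_{\mu^u}(\omega_1)^2$ and integrate
in $u$.
\end{proof}

\subsection{Spaces for the second coordinate}
We identify a second coordinate $\nu$ with the analytic function
$g_\nu(z)=\nu((z-\cdot)^{-1})$ on $\Cp$. For an analytic self-map $\omega$ of
$\Cp$ define $T_\omega\nu$ by
$$g_{T_\omega\nu}=(g_\nu\circ\omega)\,\omega'.$$
Then \eqref{BSformula}, which we take as the definition of $\boxplus_B$,
reads $\nu_3=T_{\omega_1}\nu_1+T_{\omega_2}\nu_2$.

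Let $\N$ be the space of finite real measures on $\R$ with the total
variation norm, and $\N_+$ its positive cone. Throughout, $X$ is either $\N$
or one of the real spaces $L^p(\R)$, $1\le p\le\infty$; functions are
identified with densities. Put $\Sigma=\N+L^\infty$. Let $\Sigma_0$ consist
of those $\sigma$ which, for every $\varepsilon>0$, are the sum of a finite
measure and a function bounded by $\varepsilon$. It contains $\N$, the spaces
$L^p$ with $p<\infty$, and all bounded functions vanishing at infinity. Write
$$S_r\sigma(z)=\int_\R\frac{d\sigma(x)}{(z-x)^r},\qquad z\in\Cp,$$
where either $\sigma\in\Sigma$ and $r>1$, or $\sigma\in\N$ and $r>0$.

\begin{definition}
Fix $\theta\in\R$. For $s>0$ and $\sigma\in\Sigma$, define $D^s\sigma$ by
$$g_{D^s\sigma}=e^{i\theta}\,\Gamma(s+1)\,S_{s+1}\sigma.$$
Put $\|\nu\|_{s,X}=\inf\{\|\sigma\|_X\colon\nu=D^s\sigma\}$, with
$\inf\emptyset=\infty$, and $\|\nu\|_{s,p}=\|\nu\|_{s,L^p}$. For
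$\mu,\mu'\in\M$, write $\mu\preceq_s\mu'$ if $\mu'-\mu=D^s\sigma$ for some
positive $\sigma\in\Sigma_0$.
\end{definition}

On positive frequencies $D^s$ is the Fourier multiplier
$e^{i\theta}(-i\xi)^s$. As $\theta$ varies one obtains, up to a positive
factor, every nonzero homogeneous multiplier of degree $s$ which preserves
real functions. The choice $\theta=\pi s/2$ gives the fractional Laplacian.
For $\theta=0$ and an integer $k$ we have $(D^k\sigma)(f)=\int f^{(k)}d\sigma$,
and the classes $\M_2$ and $\M_d$ of \cite{BS} are $D^1\N$ and $D^1\N_+$.
Unless stated otherwise, $\theta$ is arbitrary.

\begin{lemma}\label{basic}
{\rm(a)} If $S_r\sigma$ is defined and $r'>r$, then, with $B$ the Beta function,
\begin{equation}\label{lift}
S_r\sigma(z)=\frac{i^{r'-r}}{B(r'-r,r)}\int_0^\infty t^{r'-r-1}S_{r'}\sigma(z+it)\,dt.
\end{equation}
{\rm(b)} For $\sigma\in\Sigma_0$,
\begin{equation}\label{poisson}
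\int_\R\frac{y\,d\sigma(a)}{(x-a)^2+y^2}=-\int_y^\infty\Re S_2\sigma(x+it)\,dt.
\end{equation}
The operator $D^s$ is injective on $\Sigma_0$.

\noindent{\rm(c)} There is a constant $c_s$ such that
$\int_1^2|g_\nu(x+iy)|\,dx\le c_s\|\nu\|_{s,X}\,y^{-s}$ for $y>0$.
\end{lemma}

\begin{proof}
For (a), use $\int_0^\infty t^{r'-r-1}(v+t)^{-r'}dt=B(r'-r,r)v^{-r}$ with
$v=-i(z-x)$. Fubini's theorem applies because $|v+t|\ge(|v|+t)/\sqrt2$.
In \eqref{poisson}, the left side has $y$-derivative $\Re S_2\sigma(x+iy)$
and tends to zero as $y\to\infty$. If $D^s\sigma=0$, then $S_{s+2}\sigma=0$
by differentiation and $S_2\sigma=0$ by (a). So the Poisson integral of
$\sigma$ vanishes, and $\sigma=0$. Part (c) follows from Young's inequality,
since $\int|x+iy|^{-s-1}dx$ is a constant multiple of $y^{-s}$.
\end{proof}

\section{Powers of Cauchy transforms and free compressions}

Let $\beta_1=\delta_1$, and for $s>1$ let $\beta_s$ be the probability
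measure $s(s-1)q(1-q)^{s-2}dq$ on $(0,1)$. For $\rho\in\M$ define the
probability measure
$$\rho^{(s)}=\int[\rho]_q\,d\beta_s(q).$$
It depends continuously on $\rho$.

\begin{theorem}\label{power}
For all $\rho\in\M$ and all real $s\ge1$ we have $G_\rho^s=S_s\rho^{(s)}$ on $\Cp$.
\end{theorem}

\begin{proof}
Both sides are continuous in $\rho$, so we may assume that $\rho$ has compact
support. Let $M(w)=\sum_{n\ge0}m_nw^n$ and $C(v)=1+\sum_{n\ge1}\kappa_nv^n$
be its moment and free cumulant series, and put $A_{n,r}=[v^n](C(v)-1)^r$.
The moment-cumulant relation says that $v=wM(w)$ solves $v=wC(v)$. Lagrange
inversion therefore gives, for $n\ge1$,
\begin{equation}\label{lagrange}
[w^n]M(w)^s=\frac{s}{n+s}[v^n]C(v)^{n+s}
=\sum_{r=1}^n\frac{s}{n+s}\binom{n+s}{r}A_{n,r}.
\end{equation}
Passing from $\rho$ to $[\rho]_q$ multiplies $A_{n,r}$ by $q^{n-r}$. By
\eqref{lagrange} with exponent $1$,
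$$\int x^n\,d[\rho]_q(x)=\sum_{r=1}^n\frac{n!}{r!\,(n-r+1)!}\,q^{n-r}A_{n,r}.$$
Write $(a)_j=a(a+1)\cdots(a+j-1)$. Since
$\int q^j\,d\beta_s(q)=(j+1)!/(s+1)_j$, we obtain
$$\frac{(s)_n}{n!}\int x^n\,d\rho^{(s)}(x)
=\sum_{r=1}^n\frac{(s)_n}{r!\,(s+1)_{n-r}}A_{n,r}
=\sum_{r=1}^n\frac{s}{n+s}\binom{n+s}{r}A_{n,r}.$$
The left side is the coefficient of $z^{-n-s}$ in the expansion of
$S_s\rho^{(s)}$ at infinity. By \eqref{lagrange}, the right side is the same
coefficient of $G_\rho(z)^s=z^{-s}M(1/z)^s$. Both leading coefficients are
$1$. So the two functions agree for large $z$, and hence on $\Cp$.
\end{proof}

\begin{remark}
Demni \cite{Demni} asks when $G_\rho^s$ is the generalized Stieltjes
transform of a probability measure, and computes examples. For finitely
supported $\rho$, the existence of such a measure for $s>1$ can also be
extracted from Hein\"avaara's tracial joint spectral measures \cite{Hei1},
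applied to a Hermitian matrix and a rank one projection. Expansions of the
type \eqref{lagrange} are used in \cite{Hei2}.
\end{remark}

Fix $s\ge1$ and $\omega\in\F$. For $a\in\R$ let $\rho_a\in\M$ be defined by
$F_{\rho_a}=\omega-a$, and put
\begin{equation}\label{defK}
K_\omega\sigma=\int_\R\rho_a^{(s)}\,d\sigma(a).
\end{equation}
The integrand is continuous in $(\omega,a)$, so it is a measurable kernel.
We call an operator of this form \emph{doubly stochastic} if its kernel
consists of probability measures and it fixes Lebesgue measure. Such an
operator is positive and is a contraction of $\N$ and of $L^\infty$. By
density it preserves $L^1$, and by interpolation it is a contraction of
every $X$. It also preserves $\Sigma$ and $\Sigma_0$.

\begin{theorem}\label{kernel}
For $s\ge1$ and $\omega\in\F$ the operator $K_\omega$ is doubly stochastic, and
$$T_\omega D^s\sigma=D^sK_\omega\sigma,\qquad\sigma\in\Sigma.$$
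\end{theorem}

\begin{proof}
We show that $\int[\rho_a]_q\,da$ is Lebesgue measure for each $q\in(0,1]$.
A positive measure is determined by its Poisson integral, so by Tonelli's
theorem it is enough to prove that
\begin{equation}\label{average}
-\frac1\pi\int_\R\Im G_{[\rho_a]_q}(z)\,da=1,\qquad z\in\Cp.
\end{equation}
For $q=1$ the integrand is $\Im(\omega(z)-a)^{-1}$ and this is clear; it is
the classical spectral averaging formula (see \cite{CMR}). Let $q<1$ and
$b=1-q$, and let $Z_a$ be the function attached to $\rho_a$ by Theorem
\ref{subord}(2). It solves $Z_a(z)=z-ba+b\,\omega(Z_a(z))$, so
$Z_a(z)=Z_0(z-ba)$ by uniqueness of the fixed point. Fix $z$ and put
$\Phi(u)=q(Z_0(z+u)-z)$ for $\Im u\ge0$. Then
$$G_{[\rho_a]_q}(z)=\frac1{q(\omega(Z_a(z))-a)}=\frac b{q(Z_a(z)-z)}
=\frac b{\Phi(-ba)}.$$
Since $qZ_0\in\F$, we have $\Im\Phi(u)\ge\Im u+b\Im z$ and
$\Phi(iy)/iy\to1$. Thus $1/\Phi$ is the Cauchy transform of a probability
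measure, and it is bounded and continuous on the closed half-plane. By
Stieltjes inversion $-\pi^{-1}\Im(1/\Phi)$ is a probability density on $\R$.
This proves \eqref{average}. Integrating in $q$ shows that $K_\omega$ is
doubly stochastic.

Theorem \ref{power} gives $(\omega(z)-a)^{-s}=S_s\rho_a^{(s)}(z)$.
Differentiating in $z$,
$$\frac{\omega'(z)}{(\omega(z)-a)^{s+1}}=\int_\R\frac{d\rho_a^{(s)}(x)}{(z-x)^{s+1}}.$$
Now integrate against $d\sigma(a)$. Fubini's theorem applies because
$K_\omega|\sigma|\in\Sigma$.
\end{proof}

\section{Spaces stable under free additive convolution of type $B$}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $s>0$, and let $X$ be $\N$ or $L^p$, $1\le p\le\infty$. The following are
equivalent:
\begin{enumerate}
\item $s\ge1$;
\item $\M\times D^sX$ is stable under $\boxplus_B$;
\item $\M\times D^s\N_+$ is stable under $\boxplus_B$;
\item for every $\lambda\in\M$ there is $C<\infty$ such that
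$\|\mu'\boxplus\lambda-\mu\boxplus\lambda\|_{s,X}\le C\|\mu'-\mu\|_{s,X}$
for all $\mu,\mu'\in\M$;
\item for all $\mu,\mu',\lambda\in\M$, $\mu\preceq_s\mu'$ implies
$\mu\boxplus\lambda\preceq_s\mu'\boxplus\lambda$.
\end{enumerate}
If $s\ge1$, one can take $C=1$ in {\rm(4)}, and for $\mu_j\in\M$,
$\sigma_j\in\Sigma$,
\begin{equation}\label{explicit}
(\mu_1,D^s\sigma_1)\boxplus_B(\mu_2,D^s\sigma_2)
=\bigl(\mu_1\boxplus\mu_2,\ D^s(K_{\omega_1}\sigma_1+K_{\omega_2}\sigma_2)\bigr).
\end{equation}
In particular $\|\nu_3\|_{s,X}\le\|\nu_1\|_{s,X}+\|\nu_2\|_{s,X}$ in
\eqref{BSformula}. If $s<1$, then {\rm(2)--(5)} all fail because of one
compactly supported $\lambda$.
\end{theorem}

The constant $1$ cannot be lowered, as convolution with $\delta_0$ shows.

\begin{proof}[Proof for $s\ge1$]
Formula \eqref{explicit} is Theorem \ref{kernel}. It gives (2), (3) and the
bound for $\nu_3$. If $\mu'-\mu=D^s\sigma$ with $\sigma\in\Sigma$, then Lemma
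\ref{segment} and Theorem \ref{kernel} give
\begin{equation}\label{finite}
\mu'\boxplus\lambda-\mu\boxplus\lambda=D^s\bar K\sigma,\qquad
\bar K=\int_0^1K_{\omega^u}\,du.
\end{equation}
The kernel of $K_{\omega^u}$ is continuous in $(u,a)$, so $\bar K$ is well
defined and doubly stochastic. This proves (4) with $C=1$, and (5).
\end{proof}

\subsection{Failure below order one}
Call $\nu$ \emph{subcritical} if $\int_1^2|g_\nu(x+iy)|\,dx=O(y^{-s})$ as
$y\downarrow0$, for some $s<1$. Elements of $D^sX$ with $s<1$ are subcritical
by Lemma \ref{basic}(c). So are finite measures, for which the integral is
$O(\log(1/y))$. Our examples are built from the lacunary series
$$\Lambda(z)=\sum_{n\ge1}n^{-2}e^{i2^nz},$$
which is continuous on the closed upper half-plane and satisfies $|\Lambda|<2$.

\begin{lemma}\label{lacunary}
Let $\Omega$ be analytic in $\Cp$. Suppose that $\Omega=A\Lambda+B$ near the
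interval $(1,2)$, where $A,B$ are analytic in a neighbourhood of that
interval and $A$ has no zeros. Suppose that $\Omega$ maps $\Cp\cup(1,2)$ into
a domain $V$, and let $g\not\equiv0$ be analytic in $V$. Then
$\int_1^2|g(\Omega(x+iy))\,\Omega'(x+iy)|\,dx$ is not $O(y^{-s})$ for any $s<1$.
\end{lemma}

\begin{proof}
Let $I\subset(1,2)$ be a closed interval of length $2\pi2^{-N}$. The
functions $e^{i2^nx}$, $n\ge N$, are orthogonal on $I$. Hence for $n\ge N$,
$$\int_I|\Lambda'(x+i2^{-n})|\,dx\ge
\Bigl|\int_I\Lambda'(x+i2^{-n})e^{-i2^nx}dx\Bigr|\ge\frac{|I|\,2^n}{e\,n^2}-O(1).$$
Near $I$ we have $\Omega'=A\Lambda'+O(1)$, so
$\int_I|\Omega'(x+i2^{-n})|\,dx\ge c_I2^n/n^2$ for large $n$, with $c_I>0$.
In particular $\Omega$ is not constant, so by the reflection principle it is
not constant on $(1,2)$. The zeros of $g$ are isolated, and therefore
$g(\Omega(x_0))\ne0$ for some $x_0\in(1,2)$. Choose $I$ around $x_0$ so small
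that $|g\circ\Omega|$ is bounded below on a rectangle with base $I$. The
lemma follows.
\end{proof}

Put
\begin{equation}\label{defH}
H(z)=\frac1\pi\int_1^2\frac{2+\Re\Lambda(t)}{t-z}\,dt.
\end{equation}
This function maps $\Cp$ into itself, and $\Im H$ has the continuous boundary
values $2+\Re\Lambda>0$ on $(1,2)$. Thus $\Im(H-i\Lambda)=2$ there, and
$H-i\Lambda$ extends analytically across $(1,2)$.

\begin{prop}\label{counter}
There is a compactly supported $\lambda\in\M$ such that, for every
$\nu\ne0$, the second coordinate of $(\delta_0,\nu)\boxplus_B(\lambda,0)$ is
not subcritical.
\end{prop}

\begin{proof}
Define $\lambda$ by $F_\lambda(z)=z+H(z)$. Its support is compact, because
$F_\lambda$ extends analytically, with nonzero real values, to all large real
$z$. For the pair $(\delta_0,\lambda)$ we have $\omega_1=F_\lambda$, so the
second coordinate is $T_{F_\lambda}\nu$. Apply Lemma \ref{lacunary} with
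$\Omega=F_\lambda$, $V=\Cp$ and $g=g_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $s<1$]
Let $\lambda$ be as in Proposition \ref{counter}. Take a nonzero
$\sigma\in C_c^\infty(\R)$ with $\sigma\ge0$, and put $\nu=D^s\sigma$. The
proposition shows that (2) and (3) fail.

An integration by parts shows that $g_\nu$ is continuous up to $\R$, and
$g_\nu(z)=O(|z|^{-s-1})$ at infinity. By Cauchy's formula, $\nu$ is the
integrable function $-\pi^{-1}\Im g_\nu$, and its integral is zero. After
multiplying $\sigma$ by a positive constant we can write $\nu=\tau'-\tau$
with $\tau,\tau'\in\M$. Put
$$\mu_\varepsilon=(1-\varepsilon)\delta_0+\varepsilon\tau,\qquad
\mu'_\varepsilon=(1-\varepsilon)\delta_0+\varepsilon\tau',\qquad
\nu_\varepsilon=\varepsilon^{-1}(\mu'_\varepsilon\boxplus\lambda-\mu_\varepsilon\boxplus\lambda).$$
Then $\mu_\varepsilon'-\mu_\varepsilon=\varepsilon D^s\sigma$. By Lemma
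\ref{segment}, $g_{\nu_\varepsilon}$ is an average over $u\in[0,1]$ of
functions $(g_\nu\circ\omega)\omega'$, where
$\omega=\omega^{\varepsilon,u}\in\F$ tends to $F_\lambda$ as
$\varepsilon\to0$. We have $|g_\nu(w)|\le c(\Im w)^{-s-1}$, and
$|\omega'(z)|\le\Im\omega(z)/\Im z$ by the Schwarz--Pick lemma. Hence
\begin{equation}\label{apriori}
|g_{\nu_\varepsilon}(z)|\le c(\Im z)^{-s-1},
\end{equation}
and $g_{\nu_\varepsilon}\to g_{T_{F_\lambda}\nu}$ pointwise by dominated
convergence. If $\|\nu_\varepsilon\|_{s,X}$ were bounded, Lemma
\ref{basic}(c) and Fatou's lemma would make $T_{F_\lambda}\nu$ subcritical.
So these norms are unbounded for every $X$, and (4) fails.

Finally, suppose that (5) holds. Then $\nu_\varepsilon=D^s\sigma_\varepsilon$
with $0\le\sigma_\varepsilon\in\Sigma_0$. By \eqref{apriori} and Cauchy's
estimates, $|S_{s+2}\sigma_\varepsilon(z)|\le c_1(\Im z)^{-s-2}$. By
\eqref{lift}, $|S_2\sigma_\varepsilon(iy)|\le c_2y^{-2}$. Now
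\eqref{poisson} gives
$$\int_\R\frac{y^2}{a^2+y^2}\,d\sigma_\varepsilon(a)\le c_2,$$
with $c_2$ independent of $\varepsilon$ and $y$. Letting $y\to\infty$ shows
that $\|\nu_\varepsilon\|_{s,\N}\le c_2$, which we have just excluded.
\end{proof}

\subsection{Some consequences}
In this subsection $\theta=0$ and $k\ge1$ is an integer.

A compactly supported real distribution of order at most $k$ which
annihilates constants has the form $\sum_{j=1}^kD^j\sigma_j$ with
$\sigma_j\in\N$. Theorem \ref{main} and Proposition \ref{counter} therefore
give the following.

\begin{corollary}
Let $\mu_1,\mu_2\in\M$, and let $\nu_1,\nu_2$ be compactly supported real
distributions of order at most $k$ with $\nu_j(1)=0$. Then $\nu_3$ is a
distribution of order at most $k$. The corresponding statement for order zero
is false, even when $\mu_1,\mu_2$ have compact support.
\end{corollary}

Suppose next that $\mu,\mu'\in\M$ have finite and equal moments up to order
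$k-1$. By Taylor's formula, the function
$$U(x)=\frac1{(k-1)!}\int_{(x,\infty)}(t-x)^{k-1}\,d(\mu'-\mu)(t)$$
is bounded, vanishes at infinity and satisfies $\mu'-\mu=D^kU$. The relation
$\mu\le\mu'$ in the $k$-convex order means that these moments agree and
$U\ge0$ \cite{DLS}.

Zolotarev's metric $\zeta_s$ \cite{Zol}, for $s=k+\alpha$ with
$0\le\alpha<1$, is defined on measures with a finite absolute moment of order
$s$. It is the supremum of $\int f\,d(\mu'-\mu)$ over those $f$ for which
$\phi=f^{(k)}$ satisfies $|\phi|\le1$ (if $\alpha=0$) or
$|\phi(x)-\phi(y)|\le|x-y|^\alpha$ (if $\alpha>0$). It is infinite unless the
moments agree up to order $k-1$. When they agree,
$\int(1+|x|^\alpha)|U|\,dx<\infty$ and $\zeta_s(\mu,\mu')=\sup\int\phi\,U\,dx$.
By truncation, bounded $\phi$ suffice in this supremum.

\begin{corollary}\label{zolotarev}
{\rm(1)} If $s\ge1$ is real and $\mu,\mu',\lambda$ have finite absolute
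moments of order $s$, then
$$\zeta_s(\mu\boxplus\lambda,\mu'\boxplus\lambda)\le\zeta_s(\mu,\mu').$$
{\rm(2)} If $\mu,\mu',\lambda$ have finite absolute moments of order $k-1$
and $\mu\le\mu'$ in the $k$-convex order, then
$\mu\boxplus\lambda\le\mu'\boxplus\lambda$ in that order.
\end{corollary}

Part (2) is the theorem of \cite{So1}, without its assumption of finite
variance when $k=2$.

\begin{proof}
We may assume that the moments of $\mu,\mu'$ agree up to order $k-1$. By
Minkowski's inequality the two convolutions satisfy the same integrability
assumption as $\mu,\mu',\lambda$. By additivity of free cumulants their
moments also agree up to order $k-1$. Let $\bar K_j$ be the operator in
\eqref{finite} for the order $j$. Since $D^k$ is injective on $\Sigma_0$, the
function $U$ attached to the two convolutions is $\bar K_kU$. This proves
(2), and (1) for $\alpha=0$.

Let $\alpha>0$ and $a<b$, and put
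$V(x)=(\bar K_k\delta_b-\bar K_k\delta_a)((x,\infty))$. Integration by parts
gives $D^k(\delta_b-\delta_a)=D^{k+1}1_{[a,b]}$ and
$D^k\bar K_k(\delta_b-\delta_a)=D^{k+1}V$. Apply $\int_0^1T_{\omega^u}du$ to
the first identity and use Theorem \ref{kernel}. By injectivity,
$V=\bar K_{k+1}1_{[a,b]}$, so $\int|V|\,dx=b-a$. The quantile coupling
$(Y,Y')$ of $\bar K_k\delta_a$ and $\bar K_k\delta_b$ thus has
$\mathbb E|Y-Y'|=b-a$, and $\mathbb E|Y-Y'|^\alpha\le(b-a)^\alpha$ by Jensen's
inequality. Hence, if $\phi$ is bounded and $\alpha$-H\"older with constant
$1$, so is $\tilde\phi(a)=\int\phi\,d(\bar K_k\delta_a)$. We conclude that
$\int\phi\,\bar K_kU\,dx=\int\tilde\phi\,U\,dx\le\zeta_s(\mu,\mu')$.
\end{proof}

\section{Type $B$ convolution as a derivative in norm}

\begin{theorem}\label{diff}
Let $s\ge1$ and $1\le p<\infty$. For $j=1,2$, let $\mu_j\in\M$ and
$\nu_j\in D^sL^p$, and let $\gamma_j(t)\in\M$ be defined for $t$ in a set of
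nonzero reals accumulating at $0$. Suppose that
$$\lim_{t\to0}\Bigl\|\frac{\gamma_j(t)-\mu_j}{t}-\nu_j\Bigr\|_{s,p}=0,\qquad j=1,2.$$
If $(\mu_3,\nu_3)=(\mu_1,\nu_1)\boxplus_B(\mu_2,\nu_2)$, then
$$\lim_{t\to0}\Bigl\|\frac{\gamma_1(t)\boxplus\gamma_2(t)-\mu_3}{t}-\nu_3\Bigr\|_{s,p}=0.$$
\end{theorem}

In other words, $\boxplus$ is Hadamard differentiable at every point of
$\M\times\M$. The proof rests on the strong continuity of $K_\omega$ in
$\omega$. At the endpoint $s=1$ this requires control of the boundary values
of $\omega$. We regard these as maps of $\R$ into the Riemann sphere.
Convergence in measure refers to $P_i(x)\,dx$, where $P_w$ is the Poisson
kernel at $w\in\Cp$.

\begin{lemma}\label{strong}
Let $s\ge1$, $1\le p<\infty$, and $\omega_n\to\omega$ in $\F$. If $s=1$,
assume also that the boundary values converge in measure. Then
$K_{\omega_n}\sigma\to K_\omega\sigma$ in $L^p$ for every $\sigma\in L^p$.
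\end{lemma}

\begin{proof}
The operators are contractions and the functions $P_w$ span a dense subspace,
so we may take $\sigma=P_w$. The function $a\mapsto(\omega(z)-a)^{-s}$ is
bounded and analytic in the lower half-plane. Therefore
$$S_s(K_\omega P_w)(z)=\int_\R\frac{P_w(a)\,da}{(\omega(z)-a)^s}=(\omega(z)-\bar w)^{-s}.$$
For $s=1$, it follows that $K_\omega P_w$ has density
$-\pi^{-1}\Im(\omega(x)-\bar w)^{-1}$. For $s>1$, \eqref{lift} gives
$$S_1(K_\omega P_w)(z)=(s-1)\,i^{s-1}\int_0^\infty
\frac{t^{s-2}\,dt}{(\omega(z+it)-\bar w)^s}.$$
The integrand is dominated by $t^{s-2}(t+\Im w)^{-s}$, uniformly in $z$ and
$\omega$. So the formula extends continuously to real $z$, where it gives
the density by Stieltjes inversion, and this density depends continuously on
$\omega$ at each point. In both cases the probability densities
$K_{\omega_n}P_w$ converge in measure to $K_\omega P_w$. They converge in
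$L^1$ by Scheff\'e's lemma. Being bounded by $\|P_w\|_\infty$, they converge
in $L^p$.
\end{proof}

\begin{lemma}\label{boundary}
Let $\mu_j^n\to\mu_j$ in $\M$, $j=1,2$, and let $\omega_j^n,\omega_j$ be the
corresponding subordination functions. The boundary values of $\omega_1^n$
converge in measure to those of $\omega_1$ in each of the following cases:
\begin{enumerate}
\item[(a)] neither $\mu_1$ nor $\mu_2$ is a point mass;
\item[(b)] $\mu_2$ is a point mass;
\item[(c)] $\mu_1$ is a point mass and $\mu_2^n=\mu_2$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) we argue as in \cite{BBH}. The map $\varphi_x$ of \eqref{phi} is
a self-map of $\Cp$ also for real $x$. It is the identity for at most one
$x$. Indeed, if it is the identity, then both $h_{\mu_j}$ are automorphisms by
the Schwarz--Pick lemma. They are finite at infinity because
$h_{\mu_j}(iy)=o(y)$, and $x+h_{\mu_1}(\infty)$ must be the pole of
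$h_{\mu_2}$. Fix any other $x$ at which all the boundary values exist. For
every sequence $y_n\downarrow0$, the maps \eqref{phi} built from
$\mu_1^n,\mu_2^n$ and $z=x+iy_n$ converge pointwise to $\varphi_x$. By Theorem
\ref{heins}, $\omega_1^n(x+iy_n)$ tends to the Denjoy--Wolff point of
$\varphi_x$. Letting $y_n$ decrease fast enough, we see that $\omega_1^n(x)$
has the same limit. Applied to constant sequences of measures, this argument
identifies the limit as $\omega_1(x)$.

For (b) and (c) we use the following fact: if $\omega^n\to\omega$ in $\F$ and
$\omega$ is a real translation, then $f\circ\omega^n\to f\circ\omega$ in
$L^2(P_i\,dx)$ for every bounded analytic $f$ on $\Cp$. The convergence holds
weakly, since the sequence is bounded and its Poisson integrals converge
pointwise. Let $W$ be the Poisson integral of the boundary values of $|f|^2$.
Then $W\circ\omega^n$ is a bounded harmonic majorant of $|f\circ\omega^n|^2$, so
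$$\|f\circ\omega^n\|^2\le W(\omega^n(i))\longrightarrow W(\omega(i))=\|f\circ\omega\|^2.$$
Hence the convergence is strong.

In case (b), $\omega_1$ is a real translation, and we take $f(z)=1/(z+i)$. In
case (c), $\omega_2$ is a real translation. We take $f=1/(h_{\mu_2}+i)$ and
note that $f(\omega_2^n(z))=1/(\omega_1^n(z)-z+i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
Number the measures so that, if exactly one of them is a point mass, it is
$\mu_1$. Let $t_n\to0$, and write $\nu_j=D^s\sigma_j$ and
$\gamma_j(t_n)-\mu_j=t_nD^s\sigma_j^n$, with $\sigma_j^n\to\sigma_j$ in $L^p$.
The Cauchy transforms of $\gamma_j(t_n)$ converge, so
$\gamma_j(t_n)\to\mu_j$ in $\M$. Put
$\mu_j^{n,u}=(1-u)\mu_j+u\gamma_j(t_n)$. Let $\omega_1^{n,u}$ be the first
subordination function of $(\mu_1^{n,u},\mu_2)$, and $\omega_2^{n,u}$ the
second subordination function of $(\gamma_1(t_n),\mu_2^{n,u})$. Applying
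\eqref{finite} first in one variable and then in the other,
$$\frac{\gamma_1(t_n)\boxplus\gamma_2(t_n)-\mu_3}{t_n}
=D^s\sum_{j=1}^2\int_0^1K_{\omega_j^{n,u}}\sigma_j^n\,du.$$
By \eqref{explicit}, the norm to be estimated is at most
$$\sum_{j=1}^2\Bigl(\|\sigma_j^n-\sigma_j\|_p
+\int_0^1\|K_{\omega_j^{n,u}}\sigma_j-K_{\omega_j}\sigma_j\|_p\,du\Bigr).$$
For each $u$ we have $\omega_j^{n,u}\to\omega_j$ in $\F$. The boundary values
converge in measure: for $j=1$ by Lemma \ref{boundary}(a) or (c), and for
$j=2$ by (a) or (b) with the indices exchanged. By Lemma \ref{strong} the
integrands tend to zero. They are bounded by $2\|\sigma_j\|_p$, and dominated
convergence completes the proof.
\end{proof}

\begin{example}
The theorem is false for $s=1$, $p=\infty$. Let $\theta=0$,
$\gamma_1(t)=(1-t)\delta_0+t\delta_1$ and
$\gamma_2(t)=\frac12(\delta_{-1}+\delta_1)$. Then $\omega_1(z)=z-1/z$, and
\eqref{BSformula} gives
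$$\nu_3=\delta_{(1+\sqrt5)/2}+\delta_{(1-\sqrt5)/2}-\delta_1-\delta_{-1}.$$
The atoms of $\gamma_1(t)\boxplus\gamma_2(t)$ are sums of atoms of the two
factors, so they are integers. The difference quotients of the distribution
functions are thus continuous at $(1+\sqrt5)/2$, and cannot converge
uniformly to a primitive of $\nu_3$. We do not decide the case $s>1$,
$p=\infty$.
\end{example}

\section{Multiplicative free convolution of type $B$}

Let $\M_+$ be the set of probability measures on $[0,\infty)$ other than
$\delta_0$, and $\M_\T$ the set of probability measures on the unit circle.
Put $\psi_\mu(w)=\int\frac{wx}{1-wx}\,d\mu(x)$ and
$\eta_\mu=\psi_\mu/(1+\psi_\mu)$. For two measures in $\M_+$, or two in
$\M_\T$, write $f_j(w)=\eta_{\mu_j}(w)/w$. By \cite{Biane,BB2} there are
subordination functions with
$$\eta_{\mu_1\boxtimes\mu_2}=\eta_{\mu_j}\circ\omega_j,\qquad
\omega_1(w)=wf_2(\omega_2(w)),\qquad\omega_2(w)=wf_1(\omega_1(w)).$$
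On the circle they are analytic self-maps of the disc $\D$ fixing $0$. On the
half-line they are analytic self-maps of $\mathbb C\setminus[0,\infty)$ which
preserve the two half-planes and the negative axis, with $\omega_j(0-)=0$.
According to \cite[Section 7]{BS}, the convolution
$(\mu_1,\nu_1)\boxtimes_B(\mu_2,\nu_2)=(\mu_1\boxtimes\mu_2,\nu_3)$ is given by
\begin{equation}\label{mult}
\frac{\psi_{\nu_3}(w)}w=\sum_{j=1}^2\frac{\psi_{\nu_j}(\omega_j(w))}{\omega_j(w)}\,\omega_j'(w).
\end{equation}
The last theorem of \cite{BS}, applied to a segment, gives the analogue of
Lemma \ref{segment}:
\begin{equation}\label{multsegment}
\frac{\psi_{\mu'\boxtimes\lambda}(w)-\psi_{\mu\boxtimes\lambda}(w)}w
=\int_0^1\frac{(\psi_{\mu'}-\psi_\mu)(\omega^u(w))}{\omega^u(w)}\,(\omega^u)'(w)\,du.
\end{equation}
The smoothness of $\omega^u$ in $u\in(0,1)$, on which this formula relies, is
proved for the half-line in \cite[Section 3]{So2}. On the circle it follows as
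in Lemma \ref{segment}, because $\omega^u(w)$ is the fixed point of
$v\mapsto wf_2(wf_1(v))$, whose range is relatively compact in $\D$. We prove
stability and Lipschitz estimates for $\boxtimes$, but not the analogue of
Theorem \ref{diff}.

\subsection{The positive half-line}
Here $\nu$ is supported on $[0,\infty)$, in the sense that $g_\nu$ extends by
reflection across the negative axis, and $\psi_\nu(w)=g_\nu(1/w)/w$. With
$\Omega_j(z)=1/\omega_j(1/z)$, formula \eqref{mult} becomes
$$\nu_3=T_{\Omega_1}\nu_1+T_{\Omega_2}\nu_2.$$
The support condition is preserved, since $\Omega_j$ preserves the negative
axis. We write $m(\mu)$ for the mean of $\mu$, and set $p=1$ when $X=\N$.

\begin{theorem}\label{halfline}
Let $s\ge1$ and $r=s-1+1/p$. If $\mu_1,\mu_2\in\M_+$ have finite means, then
$$\|\nu_3\|_{s,X}\le m(\mu_2)^r\|\nu_1\|_{s,X}+m(\mu_1)^r\|\nu_2\|_{s,X},$$
and $\nu_1,\nu_2\in D^s\N_+$ implies $\nu_3\in D^s\N_+$. If
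$\mu,\mu',\lambda\in\M_+$ and $m(\lambda)<\infty$, then
$$\|\mu'\boxtimes\lambda-\mu\boxtimes\lambda\|_{s,X}\le m(\lambda)^r\|\mu'-\mu\|_{s,X},$$
and $\mu\preceq_s\mu'$ implies
$\mu\boxtimes\lambda\preceq_s\mu'\boxtimes\lambda$. The constants are attained
by point masses.

On the other hand, there is a compactly supported $\lambda\in\M_+$ such that,
for every $\nu\ne0$, the second coordinate of
$(\delta_1,\nu)\boxtimes_B(\lambda,0)$ lies in no space $D^sX$ with $s<1$.
\end{theorem}

\begin{proof}
Put $m=m(\mu_2)$. As $x\to-\infty$,
$$\Omega_1(x)/x=1/f_2(\omega_2(1/x))\longrightarrow1/m.$$
The Nevanlinna measure of $\Omega_1$ is carried by $[0,\infty)$, so by
dominated convergence the limit along the imaginary axis is the same. Thus
$\omega=m\Omega_1\in\F$. Since $(\Omega_1-a)^{-s}=m^s(\omega-ma)^{-s}$, Theorem
\ref{kernel} gives $T_{\Omega_1}D^s\sigma=D^sK\sigma$, where
$$K\sigma=m^s\int_\R\rho_{ma}^{(s)}\,d\sigma(a)$$
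and $F_{\rho_a}=\omega-a$. The operator $K$ is positive. It multiplies total
masses by $m^s$ and Lebesgue measure by $m^{s-1}$. By interpolation its norm
on $X$ is at most $m^r$, and it preserves $\Sigma_0$. This argument does not
use the mean of $\mu_1$. The assertions on $\boxtimes_B$ follow by symmetry,
and those on $\boxtimes$ follow by averaging in \eqref{multsegment}.
Convolution with $\delta_m$ is a dilation, which multiplies
$\|\cdot\|_{s,X}$ by exactly $m^r$.

For the last assertion define $\lambda$ by $F_\lambda(z)=z-1/(1+H(z))$, with
$H$ as in \eqref{defH}. This function belongs to $\F$. It is analytic and
negative on $(-\infty,0]$, and analytic and positive for large positive $z$.
So $\lambda$ has compact support in $(0,\infty)$. For the pair
$(\delta_1,\lambda)$ we have $\omega_1=\eta_\lambda$. As
$\eta_\lambda(1/z)=1-F_\lambda(z)/z$, we get $\Omega_1(z)=z(1+H(z))$. Lemma
\ref{lacunary} applies with $A(z)=iz$ and $V=\Cp$, and Lemma \ref{basic}(c)
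finishes the proof.
\end{proof}

\begin{remark}
In \cite{So2} the measures $\mu,\mu'$ may be supported anywhere on $\R$.
Sections 3 and 4 of that paper establish \eqref{multsegment}, and the fact
that $m(\lambda)\Omega^u\in\F$, in this generality. With these as input, the
proof above gives the two assertions on $\boxtimes$ for all $\mu,\mu'\in\M$.
\end{remark}

\subsection{The unit circle}
For a finite real measure $\sigma$ on $\T$, let $D^s\sigma$ be the real
distribution $\nu$ with
$$\nu(1)=0,\qquad\nu(\zeta^n)=e^{i\theta}(in)^s\int_\T\zeta^n\,d\sigma(\zeta),\quad n\ge1.$$
Define $\|\nu\|_{s,X}$ as before, where $X$ is now $L^p(\T)$ or the space of
finite real measures on $\T$. The kernel we need is
$\sum n^{s-1}w^n$ rather than $(1-w)^{-s}$. The two have the same leading
singularity, and stability when $X$ is the space of measures is essentially
the theorem of \cite{HM}. To obtain the constant $1$ and all $p$, we prove that
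$\sum n^{s-1}w^n$ itself has the averaging property of \cite{BCK}.

\begin{prop}\label{polylog}
Let $s\ge1$, let $\omega\colon\D\to\D$ be analytic with $\omega(0)=0$, and
write $\omega(w)^k=\sum_{n\ge k}c_{k,n}w^n$. There is $\rho\in\M_\T$ such that
$$\int_\T\xi^n\,d\rho(\xi)=\sum_{k=1}^n\Bigl(\frac kn\Bigr)^{s-1}c_{k,n},\qquad n\ge1.$$
\end{prop}

\begin{proof}
For $s=1$ this is the Herglotz representation of $(1+\omega)/(1-\omega)$. Let
$s>1$. For $0<b<1$ put
$$a_0(b)=1-b,\qquad a_n(b)=\sum_{k=1}^n\Bigl(1-\frac{bn}k\Bigr)_+c_{k,n},\qquad
a_{-n}(b)=\overline{a_n(b)}\qquad(n\ge1).$$
For $0<x\le1$ we have $s(s-1)\int_0^1b^{s-2}(1-b/x)_+\,db=x^{s-1}$. By
Herglotz's theorem it therefore suffices to show that $(a_n(b))_{n\in\mathbb Z}$
is positive definite for each $b$.

Each $a_n(b)$ is continuous in $b$ and in $\omega$. So we may assume that
$b=l/m$ with integers $0<l<m$, and replace $\omega(w)$ by $\omega(rw)$ with
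$r<1$. Then $\omega$ is analytic near $\overline\D$, $|\omega|<1$ on $\T$, and
$|c_{k,n}|\le r^n$, so all the series below converge absolutely. We must show
that $\sum_na_n(b)\xi^n\ge0$ for $\xi\in\T$. Replacing $\omega(w)$ by
$\omega(\xi w)$, we may take $\xi=1$.

By Rouch\'e's theorem, $\zeta^{m-l}-\omega(\zeta^l)\zeta^{-l}$ has exactly
$m-l$ zeros $\zeta_1,\dots,\zeta_{m-l}$ in $\D$, and none on $\T$. Hence
$$1-\omega(\zeta^l)\zeta^{-m}=E(\zeta)\prod_{j=1}^{m-l}\Bigl(1-\frac{\zeta_j}\zeta\Bigr),$$
where $E$ is analytic and has no zeros near $\overline\D$. Taking logarithms
on $\T$, with a suitable branch of $\log E$,
$$\sum_{k,n\ge1}\frac{c_{k,n}}k\,\zeta^{ln-mk}
=\sum_j\sum_{d\ge1}\frac{\zeta_j^d}d\,\zeta^{-d}-\log E(\zeta).$$
Multiply the coefficient of $\zeta^{-d}$ by $d$ and sum over $d\ge1$. The term
$\log E$ does not contribute, and we find
$$m\sum_{n\ge1}a_n(b)=\sum_{k,n\ge1}\frac{c_{k,n}}k\,(mk-ln)_+
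=\sum_j\frac{\zeta_j}{1-\zeta_j}.$$
Since $ma_0(b)=m-l$ is the number of zeros,
\[
m\sum_{n\in\mathbb Z}a_n(b)=\sum_{j=1}^{m-l}\Re\frac{1+\zeta_j}{1-\zeta_j}>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{circle}
For $s>0$, the set $\M_\T\times D^sX$ is stable under $\boxtimes_B$ if and
only if $s\ge1$. In that case
$$\|\nu_3\|_{s,X}\le\|\nu_1\|_{s,X}+\|\nu_2\|_{s,X},\qquad
\|\mu'\boxtimes\lambda-\mu\boxtimes\lambda\|_{s,X}\le\|\mu'-\mu\|_{s,X}$$
for all $\mu_1,\mu_2,\mu,\mu',\lambda\in\M_\T$.
\end{theorem}

\begin{proof}
Put $L_\nu(w)=\sum_{n\ge1}\nu(\zeta^n)w^n/n$, so that $wL_\nu'(w)=\psi_\nu(w)$.
Formula \eqref{mult} becomes
$L_{\nu_3}=L_{\nu_1}\circ\omega_1+L_{\nu_2}\circ\omega_2$.

Let $s\ge1$ and let $\omega$ be one of the $\omega_j$. For $\zeta\in\T$ let
$\rho_\zeta$ be the measure which Proposition \ref{polylog} attaches to
$\zeta\omega$, and put $K\sigma=\int\rho_\zeta\,d\sigma(\zeta)$. The $n$th
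moment of $\rho_\zeta$ is $\sum_{k=1}^n(k/n)^{s-1}c_{k,n}\zeta^k$. It is
continuous in $\zeta$ and has mean zero over $\T$. Thus $K$ is a Markov
operator which fixes arc length, and so it is a contraction of $X$. Comparing
Taylor coefficients gives $L_{D^s\sigma}\circ\omega=L_{D^sK\sigma}$. This
proves the first inequality. The second follows by averaging in
\eqref{multsegment}.

Let $s<1$. By Herglotz's theorem there is $\lambda\in\M_\T$ with
$\eta_\lambda(w)=\frac12\sum_{n\ge1}n^{-2}w^{2^n}$. For any $\nu\ne0$, the
second coordinate $\nu_3$ of $(\delta_1,\nu)\boxtimes_B(\lambda,0)$ satisfies
$L_{\nu_3}(e^{iz})=L_\nu(\Lambda(z)/2)$. Apply Lemma \ref{lacunary} with
$\Omega=\Lambda/2$, $V=\D$ and $g=L_\nu'$. It shows that
$\int_1^2|\psi_{\nu_3}(e^{ix-y})|\,dx$ is not $O(y^{-s})$. Every element of
$D^sX$ does satisfy this bound, by the classical estimate
$|\sum_{n\ge1}n^sw^n|\le c_s|1-w|^{-s-1}$ on $\D$. Hence $\nu_3\notin D^sX$.
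\end{proof}

\begin{thebibliography}{99}

\bibitem{BB1} Belinschi, S. T.; Bercovici, H. {\em Atoms and regularity for
measures in a partially defined free convolution semigroup.} Math. Z. 248
(2004), 665--674.

\bibitem{BB2} Belinschi, S. T.; Bercovici, H. {\em A new approach to
subordination results in free probability.} J. Anal. Math. 101 (2007),
357--365.

\bibitem{BBH} Belinschi, S. T.; Bercovici, H.; Ho, C.-W. {\em On the
convergence of Denjoy--Wolff points.} arXiv:2203.16728.

\bibitem{BS} Belinschi, S. T.; Shlyakhtenko, D. {\em Free probability of type
$B$: analytic interpretation and applications.} Amer. J. Math. 134 (2012),
193--234. Numbering as in arXiv:0903.2721v1.

\bibitem{BV} Bercovici, H.; Voiculescu, D. {\em Free convolution of measures
with unbounded support.} Indiana Univ. Math. J. 42 (1993), 733--773.

\bibitem{Biane} Biane, P. {\em Processes with free increments.} Math. Z. 227
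(1998), 143--174.

\bibitem{BGN} Biane, P.; Goodman, F.; Nica, A. {\em Non-crossing cumulants of
type $B$.} Trans. Amer. Math. Soc. 355 (2003), 2263--2303.

\bibitem{BiV} Biane, P.; Voiculescu, D. {\em A free probability analogue of
the Wasserstein metric on the trace-state space.} Geom. Funct. Anal. 11
(2001), 1125--1138.

\bibitem{BCK} Brannan, D. A.; Clunie, J. G.; Kirwan, W. E. {\em On the
coefficient problem for functions of bounded boundary rotation.} Ann. Acad.
Sci. Fenn. Ser. A I 523 (1973), 18 pp.

\bibitem{CDG} C\'ebron, G.; Dahlqvist, A.; Gabriel, F. {\em Freeness of type
$B$ and conditional freeness for random matrices.} arXiv:2205.01926.

\bibitem{CMR} Cima, J. A.; Matheson, A. L.; Ross, W. T. {\em The Cauchy
transform.} Math. Surveys and Monographs 125, Amer. Math. Soc., 2006.

\bibitem{Demni} Demni, N. {\em Generalized Stieltjes transforms of
compactly-supported probability distributions: further examples.}
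arXiv:1510.05770.

\bibitem{DLS} Denuit, M.; Lef\`evre, C.; Shaked, M. {\em The $s$-convex orders
among real random variables, with applications.} Math. Inequal. Appl. 1
(1998), 585--613.

\bibitem{FN} F\'evrier, M.; Nica, A. {\em Infinitesimal non-crossing cumulants
and free probability of type $B$.} J. Funct. Anal. 258 (2010), 2983--3023.

\bibitem{FH} Fujie, K.; Hasebe, T. {\em Free probability of type $B$ prime.}
arXiv:2310.14582.

\bibitem{Hei1} Hein\"avaara, O. {\em Tracial joint spectral measures.}
arXiv:2310.03227.

\bibitem{Hei2} Hein\"avaara, O. {\em Convolution comparison measures.}
arXiv:2602.10373.

\bibitem{Heins} Heins, M. H. {\em On the iteration of functions which are
analytic and single-valued in a given multiply-connected region.} Amer. J.
Math. 63 (1941), 461--480.

\bibitem{HM} Hibschweiler, R. A.; MacGregor, T. H. {\em Closure properties of
families of Cauchy--Stieltjes transforms.} Proc. Amer. Math. Soc. 105 (1989),
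615--621.

\bibitem{NS} Nica, A.; Speicher, R. {\em On the multiplication of free
$N$-tuples of noncommutative random variables.} Amer. J. Math. 118 (1996),
799--837.

\bibitem{Sh} Shlyakhtenko, D. {\em Free probability of type $B$ and
asymptotics of finite-rank perturbations of random matrices.} Indiana Univ.
Math. J. 67 (2018), 971--991.

\bibitem{So1} Soong, C.-X. {\em Higher-order convex orders under free additive
convolution.} arXiv:2609.35901.

\bibitem{So2} Soong, C.-X. {\em Higher-order convex orders under free
multiplicative convolution.} arXiv:2610.29258.

\bibitem{Voi} Voiculescu, D. {\em The analogues of entropy and of Fisher's
information measure in free probability theory. I.} Comm. Math. Phys. 155
(1993), 71--92.

\bibitem{Zol} Zolotarev, V. M. {\em Modern theory of summation of random
variables.} VSP, Utrecht, 1997.

\end{thebibliography}
\end{document}
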